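\documentclass[fleqn]{article}
\usepackage{amsmath}

\begin{document}

\title{\bf The KdV6 equation and its analogues:\\ a classification in all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous polynomial wave equations $A u_t + B = 0$, with a monic differential operator $A$ of arbitrary order and a dispersion law of arbitrary degree, are classified by the existence of one higher symmetry depending on $x$-derivatives only. Seven operators $A$ occur, all of order at most five. The KdV6 is the only essentially non-evolutionary equation of the list with cubic dispersion. It has exactly three Sawada--Kotera analogues and one Kaup--Kupershmidt analogue of the fifth degree of dispersion, and their Lax representations are given.
\end{abstract}

\section{Introduction}

This paper solves the symmetry classification problem, in all orders at once, for the nonlinear wave equations
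\begin{equation} \label{e1}
A u_t + B = 0 , \qquad A = \partial^m + \sum_{j=2}^{m} a_j \partial^{m-j} , \qquad B = u_{m+n} + \dotsb .
\end{equation}
Here $m \ge 0$ and $n \ge 2$ are arbitrary, $\partial = \partial_x$, $u_i = \partial^i u$, and the dots stand for nonlinear terms. We give $u_i$ the weight $i+1$, and take for $a_j$ and $B$ arbitrary complex polynomials in $u_1, u_2, \dotsc$ of weights $j$ and $m+n+1$. By a \emph{higher symmetry} we mean a generalized symmetry $S \partial_u$, where $S \neq 0$ is a polynomial in $u_1, u_2, \dotsc$ of weight $N+1$, with $N \ge 2$ and $N \neq n$.

The answer involves the hierarchies of the potential Korteweg--de~Vries (KdV), Sawada--Kotera (SK) and Kaup--Kupershmidt (KK) equations. Their members $K = u_n + \dotsb$ commute with each other. They exist for all odd $n$ in the first hierarchy, and for all $n$ coprime to $6$ in the other two. The first nonlinear members are
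\begin{gather}
H^{\rm KdV} = u_3 + 6 u_1^2 , \qquad H^{\rm SK} = u_5 + 5 u_1 u_3 + \tfrac{5}{3} u_1^3 , \notag \\
H^{\rm KK} = u_5 + 5 u_1 u_3 + \tfrac{15}{4} u_2^2 + \tfrac{5}{3} u_1^3 . \label{e2}
\end{gather}
We write $v = u_x$ and introduce the operators
\begin{gather}
J = \partial^3 + 8 v \partial + 4 v_x , \qquad \Lambda = \partial^2 + v , \notag \\
\Theta = \partial^5 + 5 v \partial^3 + \tfrac{15}{2} v_x \partial^2 + \left( \tfrac{9}{2} v_{xx} + 4 v^2 \right) \partial + v_{xxx} + 4 v v_x . \label{e3}
\end{gather}

\medskip\noindent
{\sc Theorem.} {\it A nonlinear equation \eqref{e1} has a higher symmetry if and only if a rescaling of $u$ brings it to the form
\begin{equation} \label{e4}
A ( u_t + K ) = 0 ,
\end{equation}
where $K$ is the member of order $n$ of one of the three hierarchies, and $A$ is an operator from the corresponding row of the table
\begin{equation} \label{e5}
\begin{array}{l|ccccc}
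 & m=0 & m=1 & m=2 & m=3 & m=5 \\ \hline
\text{\rm KdV} & 1 & \partial & & J & \\
\text{\rm SK} & 1 & \partial & \Lambda & \partial \Lambda & \Lambda \partial \Lambda \\
\text{\rm KK} & 1 & \partial & & & \Theta
\end{array}
\end{equation}
Every member of the hierarchy is then a symmetry of the equation.}
\medskip

The equations with $m \le 1$ are evolution equations for $u$ or $v$. Apart from them, for $n = 3$ and any $m$ there remains only
\begin{equation} \label{e6}
J \left( u_t + u_{xxx} + 6 u_x^2 \right) = 0 .
\end{equation}
For $n = 5$ there remain the next KdV flow with $A = J$ and the four equations
\begin{gather}
\Lambda \left( u_t + H^{\rm SK} \right) = 0 , \qquad \partial \Lambda \left( u_t + H^{\rm SK} \right) = 0 , \qquad \Lambda \partial \Lambda \left( u_t + H^{\rm SK} \right) = 0 , \label{e7} \\
\Theta \left( u_t + H^{\rm KK} \right) = 0 , \label{e8}
\end{gather}
of orders $7$, $8$, $10$ and $10$.

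The class \eqref{e1} is suggested by the work of Karasu-Kalkanl\i, Karasu, A.~Sakovich, S.~Sakovich and Turhan \cite{K5}. They applied the Painlev\'{e} test to a family of sixth-order equations and found four integrable cases, of which equation \eqref{e6}, the KdV6, was new. The equations of their family that contain $u_{xxxt}$ but not $u_{tt}$ form the case $m = n = 3$ of class \eqref{e1}. Kupershmidt \cite{Ku} recognized the KdV6 as a nonholonomic deformation of a bi-Hamiltonian system and introduced equations \eqref{e4} with $A = J$ for all odd $n$. This construction was developed in \cite{KKVV,YZ,Z}. Those works produce integrable equations, but do not decide whether there are others.

A classification in all orders was obtained for evolution equations by Sanders and Wang \cite{SW}; it gives the cases $m \le 1$ of the theorem. The symbolic method of \cite{SW} was extended to equations of the Camassa--Holm type in \cite{MN,N}, and to equations solved for $u_{tt}$ in \cite{MNW1,NW}. The latter class contains the other three cases of \cite{K5}, but not the KdV6. We use this method, together with the idea of \cite{MN} to admit nonpolynomial symbols.

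The operators \eqref{e3} are well known. The operator $J$ gives the second Hamiltonian structure of the KdV equation, while $\Lambda \partial \Lambda$ and $\Theta$ are the symplectic operators of \cite{FO} written for the potential. The corresponding equations $A u_t = 0$ are negative flows \cite{HW,AMWZ,Ad}. Thus equations \eqref{e7} and \eqref{e8}, which we have not met in this form, mix positive and negative flows in the sense of \cite{Z}. The main new point is the completeness of table \eqref{e5}, with no restriction on $m$, $n$ or $N$.

Section~\ref{s2} puts the symmetry conditions into symbolic form. In section~\ref{s3} we show that $B = AK$ with a polynomial $K$. The operators $A$ are found in section~\ref{s4}, which completes the proof. Section~\ref{s5} gives Lax pairs for equations \eqref{e7} and \eqref{e8}, and section~\ref{s6} lists open problems.

\section{Symmetry conditions} \label{s2}

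For a differential polynomial $f$ we put $f' = \sum_i ( \partial f / \partial u_i ) \partial^i$ and $D_S f = f' S$. On operators, $D_S$ acts coefficientwise. The linearization of equation \eqref{e1} along $S$ is $( D_S A + A S' ) u_t + D_S B$. We divide $D_S A + A S'$ by $A$ on the right. Since the $u_i$ and $u_t , \partial u_t , \dotsc , \partial^{m-1} u_t$ are independent on solutions, $S$ is a symmetry if and only if
\begin{equation} \label{e9}
D_S A + A S' = M A , \qquad D_S B = M B
\end{equation}
for a differential operator $M$. When the first relation holds, we call $A$ \emph{$S$-invariant}. The equation $A w = 0$ is then a linear generalized invariant manifold in the terminology of \cite{HKS}.

Substitute $v = \sum_i \epsilon_i e^{\xi_i x}$. The \emph{symbol} $f_r ( \xi_1 , \dotsc , \xi_r )$ of the part of $f$ of degree $r$ in $v$ is the coefficient of $\epsilon_1 \dotsm \epsilon_r e^{\sigma x}$ in $f$, where $\sigma = \xi_1 + \dotsb + \xi_r$. For an operator $P$, the symbol $P_r ( \xi_1 , \dotsc , \xi_r ; k )$ is the same coefficient in $e^{-kx} P e^{kx}$. We write $\xi , \eta , \zeta$ for $\xi_1 , \xi_2 , \xi_3$. The symbols determine $f$ and $P$. The polynomial $A_r$ is homogeneous of degree $m - 2r$, and
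\[
S'_1 ( \xi ; k ) = k S_2 ( \xi , k ) , \qquad S'_2 ( \xi , \eta ; k ) = k S_3 ( \xi , \eta , k ) .
\]

For $N \ge 2$ and $r \ge 2$ we put
\[
G_N ( \xi_1 , \dotsc , \xi_r ) = \sigma^N - \xi_1^N - \dotsb - \xi_r^N \neq 0 .
\]
Restricting $G_N$ and its first derivatives to $\xi_r = 0$ and to $\sigma = 0$, we see two facts.
\begin{itemize}
\item[(G1)] $\xi_r$ divides $G_N$ exactly when $r = 2$, and it is then a simple factor.
\item[(G2)] $\sigma$ divides $G_N$ exactly when $r = 2$ and $N$ is odd, and it is then a simple factor.
\end{itemize}

We also rely on two published theorems; see \cite{MNW2} for a review.
\begin{itemize}
\item[(SW)] \cite{SW} Let two nonlinear polynomial evolution equations for $v$ be homogeneous with $v$ of weight $2$, and have the linear parts $\partial^n v$ and $\partial^N v$, where $n , N \ge 2$ and $n \neq N$. If they commute, then after a rescaling of $v$ their right-hand sides are the $x$-derivatives of two members of one of the hierarchies \eqref{e2}.
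\item[(B)] \cite{Be} If $n \ge 2$ is even and $N \ge 3$ is odd, the greatest common divisor of $G_n ( \xi , \eta )$ and $G_N ( \xi , \eta )$ is $\xi \eta$.
\end{itemize}

Consider formal series $\sum_{r \ge 1} f_r$ of symmetric rational symbols, whose denominators are products of sums of some of the $\xi_i$. The rules for products, for $\partial$ and for $D_S$ remain meaningful. The operator $\partial$ multiplies $f_r$ by $\sigma$ and is invertible on such series. So is $A$, because $A - \partial^m$ raises the degree. Define
\[
K = A^{-1} B , \qquad K_1 = \xi^{n-1} .
\]
Applying $D_S$ to $AK = B$ and using \eqref{e9}, we get $A ( D_S K - S' K ) = 0$. Hence
\begin{equation} \label{e10}
D_S K = S' K .
\end{equation}
If the lowest degree present in $S$ were $r \ge 2$, relation \eqref{e10} would give $G_n S_r = 0$. So $S$ has a linear term, and we normalize $S = u_N + \dotsb$. Then $M_0 = k^N$, and the quadratic part of \eqref{e10} is
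\begin{equation} \label{e11}
G_N ( \xi , \eta ) K_2 = G_n ( \xi , \eta ) S_2 .
\end{equation}

The part of degree one of the first relation \eqref{e9} is $G_N ( \xi , k ) A_1 = ( \xi + k )^m S'_1 - k^m M_1$. We write it as
\begin{equation} \label{e12}
A_1 = ( \xi + k )^m T - k^m U , \qquad T ( \xi ; k ) = \frac{S'_1}{G_N ( \xi , k )} , \qquad U ( \xi ; k ) = \frac{M_1}{G_N ( \xi , k )} .
\end{equation}
By (G1), $T$ is regular at $k = 0$, and $U$ has at most a simple pole there. By (G2), $T$ has at most a simple pole at $k = - \xi$. Hence $U$ is regular at $k = - \xi$ when $m \ge 1$. Since $A_1$ has degree $m - 2$, for $m \ge 2$ it is the Taylor polynomial of $( \xi + k )^m T$ of degree $m - 2$ in $k$. In particular,
\begin{equation} \label{e13}
A_1 ( \xi ; 0 ) = \xi^m T ( \xi ; 0 ) \qquad ( m \ge 2 ) .
\end{equation}

\section{Factorization of the equation} \label{s3}

We now prove that $K$ is a differential polynomial. Suppose that $K_1 , \dotsc , K_{r-1}$ are polynomials. Then $\sigma^m K_r$ is a polynomial because $AK = B$, and $G_N K_r$ is a polynomial because of \eqref{e10}. For $r \ge 3$ it follows from (G2) that $K_r$ is a polynomial. Since $K_r$ is homogeneous of degree $n + 1 - 2r$, the series then terminates. Thus it is enough to deal with $K_2$.

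Assume that $K_2$ is not a polynomial. Its denominator is a power of $\xi + \eta$, so \eqref{e11} and (G2) show that $m \ge 1$, $n$ is even and $N$ is odd. The function $h = S_2 / G_N = K_2 / G_n$ is homogeneous of degree $-3$. Its denominator divides both $G_N$ and $( \xi + \eta )^m G_n$. By (B) and (G2) it divides $\xi \eta ( \xi + \eta )$. After a rescaling of $u$ we therefore have
\begin{equation} \label{e14}
h ( \xi , \eta ) = \frac{4}{\xi \eta ( \xi + \eta )} , \qquad T ( \xi ; k ) = \frac{4}{\xi ( \xi + k )} .
\end{equation}

{\sc Case $m = 1$.} Here $\partial K = B$ is a polynomial. By \eqref{e10} and \eqref{e14}, $B$ and $\partial S$ define commuting nonlinear flows for $v$. Then $n$ is odd by (SW), a contradiction.

{\sc Case $m \ge 2$.} The cubic part of \eqref{e10} is
\begin{multline*}
G_N ( \xi , \eta , \zeta ) K_3 - G_n ( \xi , \eta , \zeta ) S_3 \\
= \sum_{\rm cyc} ( \xi + \eta ) \bigl( K_2 ( \xi + \eta , \zeta ) S_2 ( \xi , \eta ) - S_2 ( \xi + \eta , \zeta ) K_2 ( \xi , \eta ) \bigr) .
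\end{multline*}
We insert $K_2 = h G_n$ and $S_2 = h G_N$, and use $G_j ( \xi + \eta , \zeta ) = G_j ( \xi , \eta , \zeta ) - G_j ( \xi , \eta )$. The result is
\begin{equation} \label{e15}
G_N \cdot ( K_3 + Z_n ) = G_n \cdot ( S_3 + Z_N ) , \qquad Z_j = \frac{16}{\xi \eta \zeta \sigma} \sum_{\rm cyc} \frac{G_j ( \xi , \eta )}{\xi + \eta} ,
\end{equation}
where the outer factors $G_N$ and $G_n$ depend on all three variables.

On the other hand, $AK = B$ shows that $\sigma^m K_3 + \sum_{\rm cyc} A_1 ( \zeta ; \xi + \eta ) K_2 ( \xi , \eta )$ is a polynomial. By \eqref{e13} and \eqref{e14}, $A_1 ( \zeta ; 0 ) = 4 \zeta^{m-2}$. So the pole of $K_3$ along $\xi + \eta = 0$ is simple, with the residue $- 16 G_n ( \xi , \eta ) / ( \xi \eta \zeta^2 )$. It cancels the pole of $Z_n$. The function $Z_N$ is regular there, because $N$ is odd.

On the plane $\eta = - \xi$ we have $G_N ( \xi , \eta , \zeta ) = 0$ and $G_n ( \xi , \eta , \zeta ) = - 2 \xi^n$. Hence \eqref{e15} gives
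\[
S_3 ( \xi , - \xi , \zeta ) = \frac{16}{\xi^2 \zeta^2} \left( - N \xi^{N-1} + \frac{G_N ( \xi , \zeta )}{\zeta + \xi} + \frac{G_N ( - \xi , \zeta )}{\zeta - \xi} \right) .
\]
The right-hand side has a double pole at $\zeta = 0$, whereas $S_3$ is a polynomial. This is again a contradiction.

Thus equation \eqref{e1} has the form \eqref{e4}, and the polynomials $K$ and $S$ commute. If one of them is linear, so is the other: for the lowest nonlinear degree $r$, relation \eqref{e10} would give $G_N K_r = 0$ or $G_n S_r = 0$. If both are nonlinear, (SW) applies to $\partial K$ and $\partial S$. After a rescaling of $u$, both $K$ and $S$ then belong to one of the hierarchies \eqref{e2}.

\section{Invariant operators} \label{s4}

It remains to find the $S$-invariant operators $A$. We start with an observation. Let $P$ be an operator whose lowest part has degree $r \ge 1$, and let $\Omega$ be a differential operator. Comparing the lowest parts, we see that
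\begin{equation} \label{e16}
D_S P + P S' - M P = \Omega A \quad \Longrightarrow \quad k^m \text{ divides } G_N ( \xi_1 , \dotsc , \xi_r , k ) P_r .
\end{equation}
This has two consequences.

First, \emph{there is at most one $S$-invariant operator of each order $m$.} Indeed, if $\tilde{A}$ is another one, with $\tilde{M}$ in place of $M$, then $P = \tilde{A} - A$ satisfies
\[
D_S P + P S' - \tilde{M} P = ( \tilde{M} - M ) A .
\]
Since $\tilde{M}_0 = k^N$, implication \eqref{e16} applies. By (G1), $k^{m-1}$ divides $P_r$. But $P_r$ has degree $m - 2r < m - 1$, so $P = 0$. In particular, if $S$ and $K$ are linear, then $A = \partial^m$ and equation \eqref{e1} is linear. This possibility is now excluded.

Second, \emph{an $S$-invariant operator is $\tilde{S}$-invariant for every $\tilde{S} = u_{\tilde{N}} + \dotsb$ commuting with $S$}, where $\tilde{S}$ is homogeneous and $\tilde{N} \ge 2$. To see this, write $D_{\tilde{S}} A + A \tilde{S}' = \tilde{M} A + P$, with $P$ of order less than $m$. As operators on differential polynomials,
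\[
A ( D_S - S' ) = ( D_S - M ) A , \qquad A ( D_{\tilde{S}} - \tilde{S}' ) = ( D_{\tilde{S}} - \tilde{M} ) A - P .
\]
The operators $D_S - S'$ and $D_{\tilde{S}} - \tilde{S}'$ commute, as one sees by linearizing $D_S \tilde{S} = D_{\tilde{S}} S$. Therefore
\[
D_S P + P S' - M P = [ D_S - M , D_{\tilde{S}} - \tilde{M} ] A .
\]
Clearly $P_0 = 0$. As in \eqref{e11}, we have $\tilde{S}'_1 = G_{\tilde{N}} T$. Then \eqref{e12} gives $P_1 = k^m ( G_{\tilde{N}} U - \tilde{M}_1 )$, where the bracket is regular at $k = 0$. Since $P$ has order less than $m$, we get $P_1 = 0$. If the lowest degree of $P$ were $r \ge 2$, then \eqref{e16} and (G1) would make $P_r$ divisible by $k^m$, which is impossible. So $P = 0$.

We may therefore replace $S$ by the first member $H$ of its hierarchy, so that $N = 3$ or $N = 5$. The operators $1$ and $\partial$ are the only ones with $m \le 1$. Both are $H$-invariant, because $H'$ is divisible by $\partial$ on the right. Let $m \ge 2$ from now on.

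The part of degree two of the first relation \eqref{e9} is
\begin{multline} \label{e17}
G_N ( \xi , \eta , k ) A_2 = ( \xi + \eta ) S_2 ( \xi , \eta ) A_1 ( \xi + \eta ; k ) + X ( \xi , \eta ) + X ( \eta , \xi ) \\
+ ( \xi + \eta + k )^m S'_2 - k^m M_2 ,
\end{multline}
where $X ( \xi , \eta ) = A_1 ( \eta ; \xi + k ) S'_1 ( \xi ; k ) - M_1 ( \eta ; \xi + k ) A_1 ( \xi ; k )$. By \eqref{e12},
\begin{multline*}
X ( \xi , \eta ) = ( \xi + \eta + k )^m T ( \eta ; \xi + k ) S'_1 ( \xi ; k ) + k^m M_1 ( \eta ; \xi + k ) U ( \xi ; k ) \\
- ( \xi + k )^m U ( \eta ; \xi + k ) T ( \xi ; k ) G_N ( \xi , \eta , k ) .
\end{multline*}

We put $k = - \xi$ in \eqref{e17}. Since $N$ is odd, $G_N ( \xi , \eta , - \xi ) = 0$, and the unknown $A_2$ drops out. The last term of $X ( \xi , \eta )$ has a zero of order at least $m - 1$ there. The last term of $X ( \eta , \xi )$ vanishes together with $G_N$. What remains is
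\begin{equation} \label{e18}
\eta^m \rho + ( - \xi )^m \mu = 0 ,
\end{equation}
where
\begin{align*}
\rho = {} & S'_2 ( \xi , \eta ; - \xi ) + ( \xi + \eta ) S_2 ( \xi , \eta ) T ( \xi + \eta ; - \xi ) \\
& + T ( \eta ; 0 ) S'_1 ( \xi ; - \xi ) + T ( \xi ; \eta - \xi ) S'_1 ( \eta ; - \xi ) , \\
\mu = {} & - M_2 ( \xi , \eta ; - \xi ) - ( \xi + \eta ) S_2 ( \xi , \eta ) U ( \xi + \eta ; - \xi ) \\
& + M_1 ( \eta ; 0 ) U ( \xi ; - \xi ) + M_1 ( \xi ; \eta - \xi ) U ( \eta ; - \xi ) .
\end{align*}
The function $\rho$ does not depend on $m$. The function $\mu$ has at most a double pole at $\xi = 0$. Only its third term can produce a double pole, since $U ( \xi ; - \xi )$ is a constant times $\xi^{-2}$, while $U$ has at most a simple pole at $k = 0$. These two facts will bound $m$.

{\sc Case (i):} the KdV hierarchy. We have $S_2 = 12$, $S'_1 = 12 k$, $S'_2 = 0$ and $T = 4 / ( \xi ( \xi + k ) )$. The Taylor polynomial is $A_1 = 4 \bigl( ( \xi + k )^{m-1} - k^{m-1} \bigr) / \xi$. Hence $U = 4 / ( \xi k )$ and $M_1 = 12 ( \xi + k )$. Also $M_2 = 0$, because $M$ has weight $3$. We find
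\[
\rho = - 48 \xi / \eta^2 , \qquad \mu = - 48 \eta / \xi^2 ,
\]
and \eqref{e18} holds only for $m = 3$.

{\sc Case (ii):} the SK and KK hierarchies. Put $q ( \xi , \eta ) = \xi^2 + \xi \eta + \eta^2$ and $q_\pm = q ( \xi , \pm \eta )$. Let $\kappa = -1$ for SK and $\kappa = \tfrac{1}{2}$ for KK. Then $G_5 ( \xi , \eta ) = 5 \xi \eta ( \xi + \eta ) q_+$ and
\[
S_2 = 5 ( q_+ + \kappa \xi \eta ) , \qquad S'_2 = 10 k , \qquad T = \frac{q ( \xi , k ) + \kappa \xi k}{\xi ( \xi + k ) q ( \xi , k )} .
\]
The four terms of $\rho$ give
\begin{multline*}
\frac{\rho}{5} = - 2 \xi + \frac{( q_+ + \kappa \xi \eta ) \bigl( q_+ - \kappa \xi ( \xi + \eta ) \bigr)}{\eta q_+} - \frac{( 1 - \kappa ) \xi^3}{\eta^2} \\
- \frac{( q_- - \kappa \xi \eta ) \bigl( q_- + \kappa \xi ( \eta - \xi ) \bigr)}{\eta q_-}
= - \frac{( 1 - \kappa ) \xi^3}{\eta^2} - \frac{2 \kappa^2 \xi^5}{q_+ q_-} .
\end{multline*}
Thus $\rho$ has a zero of order exactly three at $\xi = 0$. By \eqref{e18}, $\mu$ must have order exactly $3 - m$ there. Consequently $m \le 5$.

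For $m = 2, 3, 4$ the Taylor expansion and \eqref{e12} give
\[
U = \frac{q ( \xi , k ) + \kappa \theta}{\xi k \, q ( \xi , k )} , \qquad M_1 = 5 ( \xi + k ) \bigl( q ( \xi , k ) + \kappa \theta \bigr) ,
\]
with the following data:
\[
\begin{array}{c|c|c|c}
m & A_1 & \theta & M_1 ( \eta ; 0 ) U ( \xi ; - \xi ) \\ \hline
2 & 1 & \xi ( \xi + k ) & - 5 ( 1 + \kappa ) \eta^3 / \xi^2 \\
3 & \xi + ( 2 + \kappa ) k & \xi^2 & - 5 ( 1 + \kappa )^2 \eta^3 / \xi^2 \\
4 & \xi^2 + ( 3 + \kappa ) \xi k + ( 3 + 2 \kappa ) k^2 & - \xi k & - 5 ( 1 + \kappa ) \eta^3 / \xi^2
\end{array}
\]
For $\kappa = \tfrac{1}{2}$ the function $\mu$ has a double pole in all three rows. So only $m = 5$ is left for KK. For $\kappa = -1$ and $m = 4$ we get
\[
\mu = - M_2 + \frac{5 \eta^2}{\xi} \left( \frac{\xi^2 + \eta^2}{q_+} - \frac{( \eta - \xi )^2}{q_-} \right) = - M_2 + \frac{10 \xi \eta^4}{q_+ q_-} .
\]
This is regular at $\xi = 0$, whereas a simple pole is required. So only $m = 2, 3, 5$ are left for SK.

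Exactly the orders of table \eqref{e5} have survived. In view of uniqueness, it remains to check that the listed operators are $H$-invariant.

For $J$ and $\Theta$ we use the classical symmetric powers of the equation $y_{xx} + Q y = 0$. Let $L$ be the monic operator of order $j + 1$ whose kernel is spanned by the $j$th powers of its solutions. Then $L = J$ for $j = 2$, $Q = 2v$, and $L = \Theta$ for $j = 4$, $Q = v/4$. Put $p = 4v$ in the first case and $p = \tfrac{1}{2} v_{xx} + v^2$ in the second. With $H = H^{\rm KdV}$ and $H = H^{\rm KK}$, respectively, we have
\[
H' = L + p \partial - \tfrac{j}{2} p_x , \qquad D_H Q = \tfrac{1}{2} p_{xxx} + 2 Q p_x + Q_x p .
\]
The second identity means that $D_H y = p y_x - \tfrac{1}{2} p_x y$ is compatible with the equation for $y$. The first one then gives $D_H ( y^j ) = H' y^j$. Applying $D_H$ to $L y^j = 0$, we find that $D_H L + L H'$ annihilates the kernel of $L$. Hence it is divisible by $L$ on the right.

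For $H = H^{\rm SK}$ we have $H' = \partial^5 + 5 v \partial^3 + 5 ( v_{xx} + v^2 ) \partial$. Comparison of coefficients gives
\[
D_H \Lambda + \Lambda H' = W \Lambda , \qquad W = \partial^5 + 5 v \partial^3 + 5 v_x \partial^2 + 5 v^2 \partial .
\]
The operator $\partial W = \partial^6 + 5 \partial^2 v \partial^2 + 5 \partial v^2 \partial$ is self-adjoint, so $\partial W = - W^* \partial$. The adjoint of the displayed identity is $D_H \Lambda - \Lambda W^* = - H'^* \Lambda$. Therefore $\Lambda$, $\partial \Lambda$ and $\Lambda \partial \Lambda$ are $H$-invariant, with $M = W$, $- W^*$ and $- H'^*$, respectively.

This proves the necessity in the theorem. Conversely, let $A$ and $K$ be taken from one row of the table, and let $S$ be a nonlinear member of the same hierarchy. Then $A$ is $S$-invariant and $D_S K = S' K$. Hence $D_S ( AK ) = ( D_S A + A S' ) K = M A K$, and both conditions \eqref{e9} hold. The linear member $u_1$ is a symmetry as well. The theorem is proved.

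\section{Lax pairs and solutions} \label{s5}

Let us exhibit Lax pairs for equations \eqref{e7} and \eqref{e8}. We add terms with a pole at $\lambda = 0$ to the usual SK and KK pairs, as is done for negative flows \cite{Ad}. Put $w = u_t + H$, so that $v_t + H_x = w_x$.

The equations
\begin{equation} \label{e19}
\psi_{xxx} + v \psi_x = \lambda \psi , \qquad \psi_t = \alpha \psi_{xx} + \beta \psi_x + \gamma \psi
\end{equation}
are compatible if and only if
\begin{gather*}
( \alpha_{xx} + 3 \beta_x + 3 \gamma - 2 v \alpha )_x = 0 , \qquad \gamma_{xxx} + v \gamma_x + 3 \lambda ( \alpha_{xx} + \beta_x ) = 0 , \\
v_t = \alpha_{xxxx} + v \alpha_{xx} - v_x \alpha_x - v_{xx} \alpha - 3 \lambda \alpha_x + 2 \beta_{xxx} + 2 v \beta_x + v_x \beta .
\end{gather*}
Take $H = H^{\rm SK}$, $z = \Lambda w$ and
\begin{gather}
\alpha = 9 \lambda - 3 v_x - \frac{w}{3 \lambda} + \frac{z_x}{9 \lambda^2} , \qquad \beta = v_{xx} - v^2 + \frac{w_x}{3 \lambda} - \frac{z_{xx}}{9 \lambda^2} , \notag \\
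\gamma = 6 \lambda v - \frac{2 z}{9 \lambda} . \label{e20}
\end{gather}
With $E = \Lambda \partial \Lambda w$, the three conditions become $E_x = 0$, $E = 0$ and $E_{xx} = 0$. So \eqref{e19}--\eqref{e20} is a Lax pair of the tenth-order equation \eqref{e7}. If the terms containing $z$ are deleted from \eqref{e20}, the conditions reduce to $z_x = 0$, which is the eighth-order equation. The seventh-order equation is its reduction $z = 0$.

Similarly, the equations
\begin{gather}
\psi_{xxx} + v \psi_x + \tfrac{1}{2} v_x \psi = \lambda \psi , \notag \\
\psi_t = \alpha \psi_{xx} + \left( \beta - \tfrac{1}{2} \alpha_x \right) \psi_x + \left( \tfrac{1}{6} \alpha_{xx} + \tfrac{2}{3} v \alpha - \beta_x \right) \psi \label{e21}
\end{gather}
are compatible if and only if
\[
\Theta \alpha + 18 \lambda \beta_x = 0 , \qquad v_t = - 3 \lambda \alpha_x + 2 \beta_{xxx} + 2 v \beta_x + v_x \beta .
\]
For $H = H^{\rm KK}$, $\alpha = 9 \lambda - w / ( 3 \lambda )$ and $\beta = - \tfrac{1}{2} v_{xx} - v^2$, these conditions reduce to $\Theta w = 0$, that is, to equation \eqref{e8}.

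The solitary waves of equations \eqref{e7} can move according to any law. Let
\[
u = 3 c \tanh \bigl( \tfrac{1}{2} c ( x - s ) \bigr) + c^2 ( s - c^4 t ) ,
\]
with a constant $c \neq 0$ and an arbitrary function $s(t)$. Then $\Lambda v = c^2 v$ and $H^{\rm SK} = c^4 v$, whence $w = ( c^4 - s_t ) ( v - c^2 )$ and $\Lambda w = 0$. This function $u$ solves all three equations \eqref{e7}. It solves the potential SK equation only if $s_t = c^4$.

\section{Conclusion} \label{s6}

We have listed all nonlinear equations \eqref{e1} that possess a higher symmetry. One such symmetry forces the factorization $A ( u_t + K ) = 0$, implies an infinite hierarchy, and restricts the order of $A$ to $0$, $1$, $2$, $3$ or $5$. In particular, the KdV6, which was singled out in \cite{K5} among sixth-order equations, has no companion with cubic dispersion at any higher order in this class. Its only analogues outside the KdV hierarchy are equations \eqref{e7} and \eqref{e8} and their higher flows.

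The theorem concerns equations of first order in $t$, and symmetries that depend on $x$-derivatives only, like the hierarchy of the KdV6 found in \cite{K5}. The following questions are left open.
\begin{itemize}
\item Does the list grow if the symmetries may depend on $t$-derivatives?
\item Do equations \eqref{e7} and \eqref{e8} pass the Painlev\'{e} test in all branches, and does the test select table \eqref{e5} in all orders?
\item Is there a similar bound for equations of second order in $t$, which would extend the other three cases of \cite{K5}?
\end{itemize}

\end{document}
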